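\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{A short proof of the stability bound for unbiased atomic clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the lower bounds of Fraas on the frequency variance and the clock time variance of an unbiased atomic clock in stationary operation. We write the feedback rule as a linear equation driven by two orthogonal noises. Summing this equation gives the clock time variance, and squaring it gives the frequency variance. No correlation function has to be computed. Both results are exact identities, and the bounds follow from them by the ordinary quantum Cramer-Rao inequality.
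\end{abstract}

\section{Introduction}

An atomic clock keeps time by counting the periods of a classical oscillator whose frequency is repeatedly compared with an atomic transition and corrected. Each comparison is a quantum measurement with a random error, and between corrections the oscillator wanders. The clock reading therefore diffuses away from the true time. Fraas \cite{Fraas} proved a lower bound on the rate of this diffusion in a model with a closed feedback loop. Our purpose is to show that his theorem, in its full generality, follows from a telescoping sum and the Pythagorean theorem.

We first place the theorem among related results, and then describe the argument.

\subsection{Earlier work on the stability of atomic clocks}

The two classical sources of instability are the quantum projection noise \cite{Itano} and the noise of the local oscillator (LO) that survives a periodic feedback \cite{Dick}. Greenhall \cite{Greenhall} derived Dick's formula for the latter by solving explicit models of the control loop. Leroux et al.\ \cite{Leroux} optimized linear servos and pointed out that, with random walk noise, a single integrator does not reach the projection noise limit. Schulte et al.\ \cite{Schulte} treated the nonlinear loop with squeezed states perturbatively. Chabuda, Leroux and Demkowicz-Dobrza\'nski \cite{Chabuda} bounded the Allan variance for arbitrary measurements and feedback, in terms of an operator acting on the probes of all cycles.

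The bound of \cite{Fraas} is explicit, and it holds for every family of probe states and every martingale oscillator noise, provided the estimation is proportional to an unbiased one. We know of no proof other than the original. That proof writes the clock time variance as a sum of autocovariances, computes them at lags zero and one, derives a recursion for the higher lags, and sums a geometric series \cite[Proposition~24]{Fraas}. The result contains the stationary frequency variance. This is bounded separately with a Cramer-Rao inequality for biased estimators and substituted back, at which point several terms cancel.

\subsection{The bound and our proof}

Let $T$ be the length of a cycle, $y_n$ the relative frequency error at the start of the $n$-th cycle, and $\bar y_n$ its average over that cycle. For a loop with gain $g=1-\zeta$, the main result of \cite{Fraas} is
\begin{equation}
\label{intro}
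\lim_{t\to\infty}\frac{\E[(t_{clock}-t)^2]}{t}\geq T\frac{1}{F_T}+T\sigma^2_{LO}(T)\frac{\beta}{(1-\zeta)^2},
\end{equation}
together with a bound on $\E[y_n^2]$. Here $1/F_T$ is the mean inverse quantum Fisher information of the probe, and $\beta\sigma^2_{LO}(T)$ is the mean square of the amount $\xi_n$ by which the oscillator wanders during one cycle.

If $e_n$ denotes the error of the $n$-th measurement, the feedback rule reads
$$
\bar y_n=\frac{\xi_n}{g}-e_n+\frac{y_n-y_{n+1}}{g}.
$$
The clock time error is $T\sum_n\bar y_n$. In this sum the last term telescopes, and the variables $\xi_0,e_0,\xi_1,e_1,\dots$ are mutually orthogonal. Hence the limit in Eq.~(\ref{intro}) equals $T\,\E[e_n^2]+T\,\E[\xi_n^2]/g^2$, and the Cramer-Rao inequality $\E[e_n^2]\geq 1/F_T$ gives the bound. The value of the frequency variance plays no role. The bound on it is obtained independently, by squaring the same equation.

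The device of splitting a sum into a martingale and a telescoping remainder is due to Gordin \cite{Gordin}. For linear time series it is known as the Beveridge-Nelson decomposition \cite{BN}; see Phillips and Solo \cite{PS}. Linear equations for the loop are also well known \cite{Greenhall, Leroux}, and Fraas writes one for his Gaussian example. Our contribution is the observation that this device applies to every unbiased clock. The noises may be non-Gaussian and may depend on the state of the clock, because only their orthogonality matters.

Sections~\ref{SP} and \ref{QE} contain the two standard facts that we use. The theorem is stated and proved in Section~\ref{sec:model}. Sections~\ref{sec:example} and \ref{sec:opt} recover its sharpness and the scaling law that it implies, and Section~\ref{sec:out} discusses the reach of the method. We work under the standing regularity assumption of \cite{Fraas}, of which we need the following part.

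\begin{assumption}
\label{assumption}
Random variables are square integrable and processes are jointly measurable. The probe state is differentiable in its parameter, and the mean of the measurement outcome can be differentiated under the integral sign.
\end{assumption}

\section{Orthogonal random variables}
\label{SP}

We write $\|X\|^2=\E[X^2]$ and call $X,Y$ orthogonal if $\E[XY]=0$. If $\Sigma$ is a sigma algebra, then
\begin{equation}
\label{orth}
\E[X|\Sigma]=0 \quad\implies\quad \E[XY]=0\quad\mbox{for all $\Sigma$-measurable $Y$},
\end{equation}
because $\E[XY]=\E[\E[X|\Sigma]Y]$. For a martingale $M(s)$, the choice $X=M(T)-M(s)$, $Y=M(s)$ gives
\begin{equation}
\label{mart}
\E[M(T)M(s)]=\|M(s)\|^2\leq\|M(T)\|^2,\qquad s\leq T.
\end{equation}

\section{Quantum estimation}
\label{QE}

Let $\rho(\varphi)$, $\varphi\in\mathbb{R}$, be a family of states, and let a dot denote $\dd/\dd\varphi$. The quantum Fisher information of the family is
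$$
F(\varphi)=\tr(X\rho X),\qquad\mbox{where}\quad X=X^*,\quad X\rho+\rho X=2\dot\rho .
$$
A POVM $\Pi$ on $\mathbb{R}$ produces an outcome with law $p_\varphi(\dd x)=\tr(\rho(\varphi)\Pi(\dd x))$. The following is the textbook quantum Cramer-Rao inequality \cite{Helstrom, BC}. We include a proof to keep the paper self-contained.

\begin{lemma}
\label{CR}
If $\int\Phi\,\dd p_\varphi=\varphi$ for all $\varphi$, then $\int(\Phi-\varphi)^2\dd p_\varphi\geq 1/F(\varphi)$.
\end{lemma}

{\em Proof:} Fix $\varphi$ with $F=F(\varphi)<\infty$ and put $\dot p_\varphi(\dd x)=\tr(\dot\rho\,\Pi(\dd x))$. For any real number $c$, positivity of $(X-c)\rho(X-c)$ means that $2c\dot\rho-c^2\rho\leq X\rho X$. Let $h$ be a simple function. We take the trace of this inequality against $\Pi(\{h=c\})$ and sum over the values $c$ of $h$, obtaining
$$
2\int h\,\dd\dot p_\varphi-\int h^2\,\dd p_\varphi\leq F .
$$
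By dominated convergence this extends to $h=\lambda(\Phi-\varphi)$, $\lambda\in\mathbb{R}$. Differentiating the hypothesis and $\tr\rho=1$ gives $\int(\Phi-\varphi)\,\dd\dot p_\varphi=1$. Thus $2\lambda-\lambda^2\int(\Phi-\varphi)^2\dd p_\varphi\leq F$. A small $\lambda>0$ shows that $F>0$, and $\lambda=F$ gives the claim. \hfill$\square$

\section{The model of an atomic clock}
\label{sec:model}

We use the model of \cite[Section~5]{Fraas} without change. A clock consists of probe states $\rho_T(\varphi)$, a POVM $\Pi$ on $\mathbb{R}$, and a Markov process $K_s\varphi$ with $K_0\varphi=\varphi$ that describes the free oscillator. The $n$-th cycle starts from a relative frequency error $y_n$ and has three steps.
\begin{itemize}
\item Given the past, the error evolves as $y_n(s)=K_sy_n$ for $0\leq s\leq T$. Its average is $\bar y_n=\frac1T\int_0^Ty_n(s)\,\dd s$.
\item A fresh probe is measured. Given the past and the whole path $y_n(\cdot)$, the outcome $\hat{\bar y}_n$ has the law $\tr(\rho_T(\bar y_n)\Pi(\dd x))$.
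\item The outcome is subtracted from the error,
\begin{equation}
\label{feedback}
y_{n+1}=y_n(T)-\hat{\bar y}_n .
\end{equation}
\end{itemize}
The state of the clock is the process $y(nT+s)=y_n(s)$, $0\leq s<T$, and the clock time is given by $t_{clock}-t=\int_0^ty(s)\,\dd s$. We denote by $\Sigma_n$ the sigma algebra generated by $y_0$ and all cycles before the $n$-th, and by $\Sigma_n'$ the one generated by $\Sigma_n$ and the path $y_n(\cdot)$. Thus $\Sigma_n\subset\Sigma_n'\subset\Sigma_{n+1}$.

\begin{definition}[Unbiased clock, stationary state]
Let $|\zeta|<1$. The clock is $\zeta$-unbiased if, for every $\varphi$, the process $K_s\varphi$ is a martingale and $\int x\,\tr(\rho_T(\varphi)\Pi(\dd x))=(1-\zeta)\varphi$. A state is stationary if the sequence $y_n$ is stationary.
\end{definition}

In a stationary state all cycles have the same law, so the following quantities do not depend on $n$. With $F_T(\varphi)$ the Fisher information of $\rho_T(\varphi)$, we set
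$$
\sigma^2=\|y_n\|^2,\qquad \frac1{F_T}=\E\Big[\frac1{F_T(\bar y_n)}\Big],\qquad \sigma^2_{LO}(T)=\|\bar y_n-y_n\|^2 .
$$
The noise constants $\alpha$ and $\beta$ are defined by
\begin{equation}
\label{ab}
\begin{aligned}
(\alpha+2)\,\sigma^2_{LO}(T)&=\frac2T\int_0^T\|y_n(s)-y_n\|^2\,\dd s,\\
\beta\,\sigma^2_{LO}(T)&=\|y_n(T)-y_n\|^2 .
\end{aligned}
\end{equation}
They enter only through these products, so $\sigma^2_{LO}(T)=0$ is allowed.

\subsection{The stability bound}

The two inequalities below are \cite[Theorem~26]{Fraas}.

\begin{thm}
\label{main}
Every stationary state of a $\zeta$-unbiased clock satisfies
\begin{equation}
\label{freq}
\sigma^2\geq\frac1{F_T}\,\frac{1-\zeta}{1+\zeta}+\sigma^2_{LO}(T)\,\frac{\zeta^2+\alpha\zeta+\beta-1-\alpha}{1-\zeta^2}
\end{equation}
and
\begin{equation}
\label{time}
\lim_{t\to\infty}\frac{\E[(t_{clock}-t)^2]}{t}\geq T\frac1{F_T}+T\sigma^2_{LO}(T)\frac{\beta}{(1-\zeta)^2}.
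\end{equation}
More precisely, the limit exists, and both relations are equalities when $1/F_T$ is replaced by the mean square measurement error
$$
v:=\Big\|\frac{\hat{\bar y}_n}{1-\zeta}-\bar y_n\Big\|^2\geq\frac1{F_T}.
$$
\end{thm}

{\em Proof:} Put $g=1-\zeta$, $\xi_n=y_n(T)-y_n$ and $e_n=\hat{\bar y}_n/g-\bar y_n$. Lemma~\ref{CR} with $\Phi(x)=x/g$ gives $\E[e_n^2|\Sigma_n']\geq1/F_T(\bar y_n)$, and hence $v\geq1/F_T$. It remains to prove the two equalities. The feedback rule (\ref{feedback}) reads
\begin{equation}
\label{key}
y_{n+1}-y_n=-g\bar y_n+\xi_n-ge_n,
\end{equation}
and unbiasedness gives $\E[y_n(s)-y_n|\Sigma_n]=0$ and $\E[e_n|\Sigma_n']=0$.

\smallskip
{\em Summing.} Let $N=\lfloor t/T\rfloor$. The sum of Eq.~(\ref{key}) over $0\leq n<N$ yields
\begin{equation}
\label{sum}
t_{clock}-t=T\sum_{n=0}^{N-1}\Big(\frac{\xi_n}{g}-e_n\Big)+\Big[\frac Tg(y_0-y_N)+\int_{NT}^ty(s)\,\dd s\Big].
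\end{equation}
By Eq.~(\ref{orth}), each of $\xi_0,e_0,\xi_1,e_1,\dots$ is orthogonal to its predecessors, so the first term has squared norm $NT^2(\beta\sigma^2_{LO}(T)/g^2+v)$. By stationarity and Eq.~(\ref{mart}), the bracket has norm at most $2T\sigma/g+T\|y_0(T)\|$ for all $t$. Since $NT/t\to1$, we obtain the equality for (\ref{time}).

\smallskip
{\em Squaring.} With $\bar\xi_n=\bar y_n-y_n$, Eq.~(\ref{key}) becomes
\begin{equation}
\label{ar}
y_{n+1}=\zeta y_n+(\xi_n-g\bar\xi_n)-ge_n .
\end{equation}
The three terms are orthogonal by Eq.~(\ref{orth}). Eqs.~(\ref{mart}) and (\ref{ab}), for the martingale $y_n(s)-y_n$, give $2\E[\xi_n\bar\xi_n]=(\alpha+2)\sigma^2_{LO}(T)$. Therefore
$$
(1-\zeta^2)\sigma^2=g^2v+\|\xi_n-g\bar\xi_n\|^2=g^2v+\big(\beta-(\alpha+2)g+g^2\big)\sigma^2_{LO}(T).
$$
Inserting $g=1-\zeta$, we obtain the equality for (\ref{freq}). \hfill$\square$

\subsection{Consequences of the proof}

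\begin{remark}[Equality]
The two bounds are saturated together. This happens if and only if Lemma~\ref{CR}, with $\Phi(x)=x/g$, is an equality for almost every $\varphi$ with respect to the law of $\bar y_n$.
\end{remark}

\begin{remark}[The form of the bound]
A frequency error shrinks on average by the factor $\zeta$ in each cycle. An error of size $y$ thus eventually shifts the clock reading by $Ty/g$ on average. Eq.~(\ref{sum}) says that the present time error plus this pending shift is a martingale. A measurement error enters the frequency multiplied by $g$, so its effect on the time does not depend on the gain. The oscillator noise enters with weight one, which explains the factor $g^{-2}$. The constant $\alpha$ never appears in this part of the argument.
\end{remark}

\begin{remark}[Non-stationary states]
For any state with $\sup_n\|y_n(T)\|<\infty$, Eq.~(\ref{sum}) gives
$$
\|t_{clock}-t\|=T\Big(\sum_{n=0}^{N-1}\big(g^{-2}\|\xi_n\|^2+\|e_n\|^2\big)\Big)^{1/2}+O(1).
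$$
Of the dynamics, this uses only Eq.~(\ref{key}), the martingale property of the oscillator and $\E[e_n|\Sigma_n']=0$. The Markov property is not needed.
\end{remark}

\section{A Gaussian clock}
\label{sec:example}

The example of \cite[Section~6]{Fraas} shows that the theorem is sharp, and it can now be checked without computing a transfer matrix. Take the pure states with wave functions
$$
\psi_\varphi(x)=(F/2\pi)^{1/4}e^{-F(x-\varphi)^2/4},
$$
whose Fisher information is $4\int\dot\psi_\varphi^2\,\dd x=F$. Measure the position and multiply the result by $g$. Let $K_s\varphi=\varphi+\sqrt{3D}\,W_s$ with $W$ a standard Brownian motion, so that $\sigma^2_{LO}(T)=DT$, $\alpha=1$ and $\beta=3$.

The variables $\xi_n-g\bar\xi_n-ge_n$ driving Eq.~(\ref{ar}) are then independent centered Gaussians with a common variance $\kappa$. An independent centered Gaussian $y_0$ of variance $\kappa/(1-\zeta^2)$ gives a stationary state. Since $v=1/F$, both (\ref{freq}) and (\ref{time}) are equalities.

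\section{The optimal interrogation time}
\label{sec:opt}

The scaling law of \cite[Section~7]{Fraas} follows from the theorem in the same way as there. Suppose that $F_T=4T^2\Delta^2E$, where $\Delta^2E$ is the energy variance of the probe. Suppose also that $\sigma^2_{LO}(T)=DT^\alpha$, with $\alpha>-1$ and $D,\beta>0$ independent of $T$. The right hand side of Eq.~(\ref{time}) is then $a/T+bT^{\alpha+1}$ with $a=1/(4\Delta^2E)$ and $b=\beta D/g^2$. It is minimal at $T^{\alpha+2}=a/((\alpha+1)b)$, so for every $T$
$$
\lim_{t\to\infty}\frac{\E[(t_{clock}-t)^2]}{t}\geq\frac{\alpha+2}{\alpha+1}\Big(\frac1{4\Delta^2E}\Big)^{\frac{\alpha+1}{\alpha+2}}\Big(\frac{(\alpha+1)\beta D}{(1-\zeta)^2}\Big)^{\frac1{\alpha+2}} .
$$

\section{Outlooks}
\label{sec:out}

The argument also covers dead time. Suppose that the probe responds to $y_n^w=\int_0^Tw(s)y_n(s)\,\dd s$ instead of $\bar y_n$, where $w$ is a probability density, and put $e_n=\hat{\bar y}_n/g-y_n^w$. Then Eq.~(\ref{key}) holds with $\xi_n$ replaced by $\xi_n+g(\bar y_n-y_n^w)$. This variable is again $\Sigma_n'$-measurable with zero mean given $\Sigma_n$, so in a stationary state the same summation gives
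$$
\lim_{t\to\infty}\frac{\E[(t_{clock}-t)^2]}{t}\geq T\,\E\Big[\frac1{F_T(y_n^w)}\Big]+T\,\Big\|\frac{\xi_n}{g}+\bar y_n-y_n^w\Big\|^2 .
$$

Unbiasedness, on the other hand, is essential to our proof, because it makes the mean correction linear in $\bar y_n$. Without it, the function $y/g$ in the telescoping term would have to be replaced by a solution of the Poisson equation of the chain $y_n$. We do not address the conjecture of \cite{Fraas} about such clocks.

\end{document}
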